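\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,setspace}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\onehalfspace

\title{Secret Key from Bound Entanglement with a Qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum states with positive partial transpose (PPT) have no distillable entanglement, but some of them yield a secret key. In the known examples, both local dimensions are at least three. We show that this also happens when one party holds a qubit, already on $\C^2\otimes\C^4$, the smallest space with entangled PPT states. More generally, every entangled PPT qubit-qudit state of minimal birank yields a key, and so does every entangled PPT state of rank four. This covers Horodecki's original family on $\C^2\otimes\C^4$ and all two-qutrit states from unextendible product bases. The proofs use convex separation and sums of hermitian squares.
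\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A,B$ be finite dimensional complex Hilbert spaces, belonging to two parties Alice and Bob. A {\it state} is a nonzero positive semidefinite operator $\rho$ on $A\otimes B$ (positive scalar factors play no role here, so we do not normalize the trace). It is {\it separable} if it is a sum of operators $x\otimes y$ with $x,y\geq 0$, and {\it entangled} otherwise. We write $\rho^\Gamma$ for the transpose of $\rho$ in the first tensor factor, and call $\rho$ a {\it PPT state} if $\rho^\Gamma\geq 0$. The pair $(\rk\rho,\rk\rho^\Gamma)$ is the {\it birank} of $\rho$. Entangled PPT states exist on $\C^2\otimes\C^4$ and on $\C^3\otimes\C^3$ \cite{ho}, but not on $\C^2\otimes\C^3$ \cite{hhh1}. They are {\it bound entangled}: no Bell pairs can be distilled from them, however many copies are available \cite{hhh2}.

A less demanding task is to distill secret classical bits. Alice and Bob share many copies of $\rho$, apply local operations and talk in public. An eavesdropper Eve holds a purification of each copy and hears the whole conversation.

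\begin{definition}
(1) The {\it distillable key} $K_D(\rho)$ is the supremum of the rates, in bits per copy, at which Alice and Bob can produce a common uniformly random string that is independent of Eve, with error tending to zero in trace norm (see \cite{dewi,hhho2} for details).

(2) We say that $\rho$ {\it contains key} if $K_D(\rho)>0$.
\end{definition}

Separable states contain no key \cite{culelu}. It was discovered in \cite{hhho1} that PPT states can contain key, and one would like to know in which dimensions this happens, and for which states.

\begin{example}\label{introex}
(1) Write $e_{ij}=e_i\otimes e_j$ for the standard basis of $\C^2\otimes\C^4$, with indices starting at $0$, and set
$$\psi_0=e_{00},\quad \psi_1=e_{01}+e_{10},\quad \psi_2=e_{02}+e_{11},\quad \psi_3=e_{03}+e_{12},\quad \psi_4=e_{13}.$$
The state
$$\rho_0=9\,\psi_0\psi_0^*+6\,\psi_1\psi_1^*+4\,\psi_2\psi_2^*+6\,\psi_3\psi_3^*+9\,\psi_4\psi_4^*$$
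is PPT and contains key. The verification, in the proof of Theorem \ref{exist}, comes down to the inequality $688>687$.

\noindent
(2) The first entangled PPT states on $\C^2\otimes\C^4$ were those of Horodecki \cite{ho}:
$$\sigma_b=\begin{pmatrix} bI& bS\\ bS^*& T_b\end{pmatrix},\qquad
T_b=\frac12\begin{pmatrix}1+b&0&0&\sqrt{1-b^2}\\0&2b&0&0\\0&0&2b&0\\ \sqrt{1-b^2}&0&0&1+b\end{pmatrix}.$$
Here $0<b<1$, and $S$ has ones on the superdiagonal and zeros elsewhere. Each of these states contains key; see Example \ref{horex}.

\noindent
(3) The projection onto the orthogonal complement of an unextendible product basis of $\C^3\otimes\C^3$ is an entangled PPT state \cite{upb}. It always contains key; see Example \ref{upbex}.
\end{example}

The examples of \cite{hhho1} have large dimension. PPT states with key were then found on $\C^4\otimes\C^4$ \cite{hphh}, and by Ozols, Smith and Smolin on $\C^3\otimes\C^3$ \cite{oss}. The latter paper is the closest to ours; it builds states from classical distributions, and adds local noise before extracting the key. To our knowledge it has remained open whether a PPT state on $\C^2\otimes\C^n$ can contain key, for any $n$.

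In the opposite direction, entangled states without key were recently constructed on $\C^{10}\otimes\C^{10}$ \cite{oai}, and subsequently in all local dimensions from three on; see \cite{fa}, which also reports contributions of Brand\~ao and of Tabia and Hsieh, and see \cite{bl}. The examples in \cite{fa} are not PPT. This is impossible with a qubit, since a state on $\C^2\otimes\C^n$ which is not PPT yields Bell pairs \cite{dclb}. So for a qubit, everything depends on the entangled PPT states.

We settle the existence question in Theorem \ref{exist}. Together with \cite{oss}, it shows that PPT states with key exist in {\it all} dimensions in which entangled PPT states exist. Our other main results are Theorem \ref{minimal} and Theorem \ref{four}. They say that entanglement implies key for qubit-qudit PPT states of minimal birank, and for PPT states of rank four. Both rest on a theorem of the alternative, proved in Section \ref{cert}. We only show that the key rates are positive, and we do not decide whether every entangled qubit-qudit state contains key.

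\section{Key certificates}\label{cert}

In this section the dimensions of $A$ and $B$ are arbitrary. Inner products are linear in the second argument, and $x>0$ means that $x$ is positive definite.

Write $\rho=V^*V$, with a linear map $V\colon A\otimes B\to W$ onto a Hilbert space $W$ of dimension $\rk\rho$. For hermitian operators $x$ on $A$ and $y$ on $B$ we set
$$E(x,y):=V(x\otimes y)V^*,\qquad Z(x,y):=\tr E(x,y)=\tr\big(\rho\,(x\otimes y)\big).$$
If $(w_k)$ is an orthonormal basis of $W$, then $\sum_k V^*w_k\otimes w_k$ purifies $\rho$. When Alice and Bob observe outcomes with effects $x$ and $y$, Eve is thus left with the unnormalized state $E(x,y)$, up to a transposition which changes neither entropies nor fidelities. Note that $E(x,y)>0$ if $x,y>0$. The {\it fidelity} of two positive semidefinite operators is $F(\sigma,\tau)=\Vert\sqrt\sigma\sqrt\tau\Vert_1$.

\begin{definition}
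A {\it key certificate} for $\rho$ consists of operators $x_0,x_1\geq0$ on $A$ and $y_0,y_1\geq0$ on $B$ with
$$F\big(E(x_0,y_0),E(x_1,y_1)\big)^4>\prod_{i,j\in\{0,1\}}Z(x_i,y_j).$$
\end{definition}

The next lemma is essentially known. The protocol is a form of Maurer's advantage distillation \cite{ma}, the symmetrization by swapped blocks is used for classical sources in \cite{ggk}, and the analysis by fidelity is due to Tan, Lim and Renner \cite{tlr}. We include the proof, since we need the statement without symmetry assumptions.

\begin{lemma}\label{key}
A state with a key certificate contains key.
\end{lemma}
\begin{proof}
Set $E_{ij}=E(x_i,y_j)$ and $z_{ij}=\tr E_{ij}$. The fidelity is nonzero, so $z_{00}z_{11}>0$, and the hypothesis says $q<f^2$ for
$$f:=\frac{F(E_{00},E_{11})^2}{z_{00}z_{11}}\leq1,\qquad q:=\frac{z_{01}z_{10}}{z_{00}z_{11}}.$$
After scaling we have $x_0+x_1\leq1$ and $y_0+y_1\leq1$. Alice measures each of $2N$ copies with the effects $x_0,x_1,1-x_0-x_1$. She sets $X=0$ if the outcomes are $0101\ldots01$, sets $X=1$ if they are $1010\ldots10$, and rejects otherwise. Bob defines a bit $X'$ in the same way. They announce only whether they reject, and with positive probability neither does.

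Conditioned on this event, $X$ is uniform and independent of $X\oplus X'$, and $X\neq X'$ has probability $\epsilon=q^N/(1+q^N)$. For $X=X'=0$ and $X=X'=1$, Eve's states are proportional to $(E_{00}\otimes E_{11})^{\otimes N}$ and $(E_{11}\otimes E_{00})^{\otimes N}$. After normalization they have fidelity $f^N$, and thus purifications with overlap $f^N$, by Uhlmann's theorem. Handing Eve the bit $X\oplus X'$ and these purifications can only lower the conditional entropy of $X$. With the binary entropy $\eta$ we get
$$H(X\mid {\rm Eve})\geq(1-\epsilon)\left(1-\eta\left(\tfrac{1-f^N}{2}\right)\right)\geq\frac{1-\epsilon}{2\ln2}\,f^{2N}.$$
On the other hand $H(X\mid X')=\eta(\epsilon)=O(Nq^N)$. So $H(X\mid{\rm Eve})-H(X\mid X')>0$ for some $N$. By the theorem of Devetak and Winter \cite{dewi}, this difference is an achievable key rate for independent repetitions of the accepted blocks.
\end{proof}

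\begin{remark}\label{basic}
(1) A {\it filtering} of $\rho$ is a state $\rho'=(S\otimes T)^*\rho\,(S\otimes T)$, with linear maps $S$ into $A$ and $T$ into $B$. Filtering preserves separability and the PPT property. If $x_i,y_j$ is a key certificate for $\rho'$, then $Sx_iS^*,Ty_jT^*$ is one for $\rho$.

(2) The fidelity in the definition does not change if we replace $V$ by $\sqrt\rho$. So it is continuous in $\rho$, and the states with a key certificate form an open set.
\end{remark}

Searching for a certificate is not a convex problem. The following result turns the {\it absence} of certificates into the existence of a single operator on Eve's space, which is much easier to work with. For hermitian $x$ on $A$ and $Y$ on $W$, let $\Phi_x(Y)$ be the hermitian operator on $B$ with
$$\tr\big(\Phi_x(Y)\,y\big)=\tr\big(Y\,E(x,y)\big)\quad\mbox{for all }y.$$
Explicitly, if $x=\sum_k s_k\,a_ka_k^*$ with real $s_k$, then
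\begin{equation}\label{phi}
\langle b,\Phi_x(Y)b'\rangle=\sum_k s_k\,\big\langle V(a_k\otimes b),\,YV(a_k\otimes b')\big\rangle.
\end{equation}

\begin{theorem}\label{alt}
Assume that $\rho$ has no key certificate. Then for all hermitian $x,u$ on $A$ with $x>0$, there is a hermitian operator $Y$ on $W$ with
\begin{equation}\label{Y}
\Phi_x(Y)=\Phi_u(1)\qquad\mbox{and}\qquad\Phi_x(Y^2)\leq2\,\Phi_u(Y).
\end{equation}
\end{theorem}

For the proof we first look at certificates in which both parties measure very weakly. The quantity $\tr(\sigma Y^2)$ that appears is the quantum Fisher information, whose relation to fidelity is standard \cite{brca}.

\begin{lemma}\label{weak}
Let $x,u$ on $A$ and $y,v$ on $B$ be hermitian, with $x,y>0$. Set $\sigma=E(x,y)$, and let $Y$ be the hermitian solution of
$$\tfrac12(\sigma Y+Y\sigma)=E(u,y)+E(x,v).$$
If $\tr(\sigma Y^2)<2Z(u,v)$, then $\rho$ has a key certificate.
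\end{lemma}
\begin{proof}
Scale $\rho$ such that $Z(x,y)=1$, and set $p=Z(u,y)$, $p'=Z(x,v)$, $c=Z(u,v)$. For small $\theta>0$ consider
$$x_i=x+(-1)^i\theta u,\qquad y_j=y+(-1)^j\theta v.$$
Multiplying out gives
$$\prod_{i,j}Z(x_i,y_j)=1-2\theta^2(p^2+p'^2)+O(\theta^4)\leq1+O(\theta^4).$$
Now let $\sigma_\theta=E(x+\theta u,y+\theta v)$ and $T_\theta=1+\theta Y/2$. Then $T_\theta^{-1}\sigma_\theta T_\theta^{-1}=\sigma+O(\theta^2)$. Since $\sigma>0$, we get $\sigma_\theta=G_\theta G_\theta^*$ with
$$G_\theta:=T_\theta\,\big(T_\theta^{-1}\sigma_\theta T_\theta^{-1}\big)^{1/2}=\sqrt\sigma+\tfrac\theta2\,Y\sqrt\sigma+O(\theta^2).$$
Therefore
\begin{align*}
F(\sigma_\theta,\sigma_{-\theta})=\Vert G_\theta^*G_{-\theta}\Vert_1&\geq\tfrac12\left(\tr\sigma_\theta+\tr\sigma_{-\theta}-\Vert G_\theta-G_{-\theta}\Vert_2^2\right)\\
&=1+\theta^2\left(c-\tfrac12\tr(\sigma Y^2)\right)+O(\theta^3).
\end{align*}
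The coefficient of $\theta^2$ is positive, so we have a certificate for $\theta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Consider the following set of pairs of hermitian operators on $B$:
$$\mathcal K=\left\{\big(\Phi_x(Y^2)-2\Phi_u(Y)+P,\ \Phi_x(Y)\big)\mid Y=Y^*,\ P\geq0\right\}.$$
It is convex, since $Y\mapsto Y^2$ is operator convex and $\Phi_x$ is a positive map. It is also closed. Indeed, the first component has trace
$$\tr\big(Y^2E(x,1)\big)-2\tr\big(YE(u,1)\big)+\tr P,$$
and since $E(x,1)>0$, a bound on this trace bounds both $Y$ and $P$.

We have to show $(0,\Phi_u(1))\in\mathcal K$. If this fails, strict separation gives hermitian $y,v$ and $\delta>0$ with
\begin{equation}\label{sep}
\tr\big(Y^2E(x,y)\big)-2\tr\big(Y(E(u,y)+E(x,v))\big)+\tr(Py)+2Z(u,v)\geq\delta
\end{equation}
for all hermitian $Y$ and all $P\geq0$. In particular $y\geq0$. Replacing $y$ by $y+\epsilon1$ adds $\epsilon$ times the above trace to the left hand side, and that trace is bounded from below. So after decreasing $\delta$ we can assume $y>0$. Now insert $P=0$ and the operator $Y$ from Lemma \ref{weak} into (\ref{sep}). The result is $2Z(u,v)-\tr(\sigma Y^2)\geq\delta$, so $\rho$ has a key certificate, a contradiction.
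\end{proof}

\begin{corollary}\label{vanish}
Let $x>0$, $u$ and $Y$ satisfy (\ref{Y}). Let $y\geq0$ and $v$ be hermitian operators on $B$ with
$$E(u,y)+E(x,v)=0\qquad\mbox{and}\qquad Z(u,v)=0.$$
Then $Y$ vanishes on the range of $E(x,y)$.
\end{corollary}
\begin{proof}
We have
$$\tr\big(Y^2E(x,y)\big)\leq2\tr\big(YE(u,y)\big)=-2\tr\big(YE(x,v)\big)=-2Z(u,v)=0,$$
and $E(x,y)$ is positive semidefinite.
\end{proof}

\section{Qubit-qudit states}\label{qubit}

From now on until the end of this section, $A$ has dimension two. We describe states in terms of polynomials in one complex variable $\lambda$.

Let $P_k$ be the space of polynomials of degree at most $k$. Identify $A=P_1$ and $B=P_{n-1}$, with the monomials as orthonormal bases. Equip $W=P_n$ with an {\it arbitrary} inner product, and let
$$V\colon P_1\otimes P_{n-1}\to P_n,\qquad V(a\otimes b)=ab$$
be multiplication. We call $\rho=V^*V$ a {\it moment state}. It has rank $n+1$. The inner product is recorded by the linear functional $L$ with
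$$L(p\bar q)=\langle q,p\rangle_W\qquad(p,q\in P_n).$$
We identify a hermitian operator $\sum_k s_k\,p_kp_k^*$ on $A$, $B$ or $W$ with the real valued polynomial $\sum_k s_k\vert p_k\vert^2$ in $\lambda$ and $\bar\lambda$. This gives the following dictionary:
\begin{itemize}
\item Positive semidefinite operators correspond to sums of hermitian squares $\sum_k\vert p_k\vert^2$.
\item The operator $E(x,y)$ corresponds to the product $xy$, and $Z(x,y)=L(xy)$.
\item The quadratic form of $\rho^\Gamma$ takes the value $L(\vert b_0+\bar\lambda b_1\vert^2)$ at $1\otimes b_0+\lambda\otimes b_1$. So $\rho$ is PPT if and only if $L(\vert f\vert^2)\geq0$ for all $f$ in
$$\mathcal F:=P_{n-1}+\bar\lambda P_{n-1}.$$
\item If $L$ is a conic combination of point evaluations, then $\rho$ is separable, because $(ab)(\zeta)=a(\zeta)b(\zeta)$.
\end{itemize}

The first example of a certificate comes from a familiar phenomenon of P\'olya and Quillen \cite{po,qu}: a positive polynomial which is not a sum of hermitian squares can become one after multiplication with another polynomial.

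\begin{theorem}\label{exist}
For every $n\geq4$ there is a nonempty open set of states on $\C^2\otimes\C^n$ which are PPT and contain key.
\end{theorem}
\begin{proof}
The state $\rho_0$ from Example \ref{introex} (1) is the moment state for which $1,\lambda,\ldots,\lambda^4$ are orthogonal in $W$, with squared norms
$$(m_0,\ldots,m_4)=(9,6,4,6,9).$$
Its partial transpose is the direct sum of the scalars $m_1,m_3$ and the three matrices $\left(\begin{smallmatrix}m_{j-1}&m_j\\m_j&m_{j+1}\end{smallmatrix}\right)$. Their determinants are $0,20,0$, so $\rho_0$ is PPT.

Write $t=\vert\lambda\vert^2$, so that $L(t^j)=m_j$. The polynomial $r=3-2t+3t^2$ is not a sum of hermitian squares, but the following four are:
\begin{align*}
x_0&=3+2t,& y_0&=x_1r=6+5t+9t^3,\\
x_1&=2+3t,& y_1&=x_0r=9+5t^2+6t^3.
\end{align*}
We compute
\begin{align*}
x_0y_0=x_1y_1&=18+27t+10t^2+27t^3+18t^4,\\
x_0y_1&=27+18t+15t^2+28t^3+12t^4,\\
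x_1y_0&=12+28t+15t^2+18t^3+27t^4.
\end{align*}
The values of $L$ at these polynomials are $688$, $687$ and $687$. Since $E(x_0,y_0)=E(x_1,y_1)$, the fidelity of these two operators is their trace $688$. As $688^4>688^2\cdot687^2$, we have found a key certificate.

Finally embed $\rho_0$ into $\C^2\otimes\C^n$ and add a small multiple of the identity. The result and its partial transpose are positive definite. By Remark \ref{basic}, all nearby states are PPT and have a key certificate, and Lemma \ref{key} applies.
\end{proof}

\begin{remark}
(1) All four operators in this certificate are diagonal. So Alice and Bob can measure $\rho_0$ in the standard bases, and do everything else classically.

(2) After a filtering on Alice's side, $\rho_0$ is the Choi matrix of a channel. We obtain a PPT channel with qubit input and positive two-way assisted secret key capacity.
\end{remark}

We now turn to a whole class of states. Let $\rho$ be an entangled PPT state on $\C^2\otimes\C^n$, where $n$ is chosen such that Bob's reduced state $\tr_A\rho$ is invertible. Then $\rho$ and $\rho^\Gamma$ both have rank at least $n+1$ \cite{kckl}. So the minimal possible birank is $(n+1,n+1)$.

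\begin{theorem}\label{minimal}
Let $\rho$ be a PPT state on $\C^2\otimes\C^n$ with $\tr_A\rho$ invertible, and assume that $\rho$ and $\rho^\Gamma$ have rank at most $n+1$. Then $\rho$ contains key if and only if it is entangled.
\end{theorem}

The main step is the construction of a representing measure for $L$. It is reminiscent of the propagation of equal weights for subnormal weighted shifts \cite{st}, with Theorem \ref{alt} in the role of subnormality.

\begin{proposition}\label{measure}
Let $\rho$ be a PPT moment state without key certificate, with $n\geq2$. Assume that $L(h^2\vert g\vert^2)=0$ for some nonzero $g\in P_{n-2}$ and some nonzero real valued $h\in{\rm span}\{1,\lambda,\bar\lambda,\vert\lambda\vert^2\}$. Then $\rho$ is separable.
\end{proposition}
\begin{proof}
{\it Step 1: Normalization.} Both $hg$ and $g$ lie in $\mathcal F$, so the Cauchy--Schwarz inequality gives $L(h\vert g\vert^2)=0$. Since $L$ is strictly positive on nonzero sums of hermitian squares, $h$ is indefinite as an operator on $A$.

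Viewing $P_k$ as binary forms of degree $k$, the group ${\rm GL}_2(\C)$ acts on all $P_k$, compatibly with multiplication. This replaces $\rho$ by an invertible filtering, which is again a moment state. By Remark \ref{basic} we can thus assume $h=1-\vert\lambda\vert^2$. The stabilizer of $h$ moves $\infty$ to any point outside the closed unit disc, so we can also assume that $g$ is monic of degree exactly $n-2$.

{\it Step 2: The operators $Y_x$.} For each $x>0$ on $A$ we fix an operator $Y_x$ as in Theorem \ref{alt}, for $u=h$. Consider the hermitian form
$$D(b,b'):=L(h\,\bar b\,b')=\langle b,\Phi_h(1)b'\rangle=\langle b,\Phi_x(Y_x)b'\rangle$$
on $P_{n-1}$, which does not depend on $x$. For $y=x\vert g\vert^2\geq0$ and $v=-h\vert g\vert^2$ we have $hy+xv=0$ and $Z(h,v)=-L(h^2\vert g\vert^2)=0$. By Corollary \ref{vanish}, $Y_x$ vanishes on the range of $E(x,y)$. This range is $gP_2$, the space of all multiples of $g$ in $P_n$.

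Let $k$ be a monic divisor of $g$ of minimal degree, such that every $Y_x$ vanishes on all multiples of $k$ in $P_n$. By (\ref{phi}), $D$ descends to the algebra $R=\C[\lambda]/(k)$.

{\it Step 3: The roots of $k$.} Let $\zeta$ be a root of $k$, and $b=k/(\lambda-\zeta)$. For each polynomial $a$ we have $ab\equiv a(\zeta)b$ modulo $k$. Evaluating both parts of (\ref{Y}) at $b$, by means of (\ref{phi}), we therefore get
$$x(\zeta)\,\langle b,Y_xb\rangle_W=D(b,b),\qquad x(\zeta)\,\Vert Y_xb\Vert_W^2\leq2h(\zeta)\,\langle b,Y_xb\rangle_W,$$
and so
\begin{equation}\label{bound}
x(\zeta)^2\,\Vert Y_xb\Vert_W^2\leq2h(\zeta)D(b,b)\quad\mbox{for all }x>0.
\end{equation}
If the right hand side were zero, every $Y_x$ would vanish on $b$, and hence on all multiples of $b$ in $P_n$. This contradicts the minimality of $k$. Thus $h(\zeta)D(b,b)>0$.

For $c\in\C$ set $a_c=1+c(\lambda-\zeta)$ and $x_c=\vert a_c\vert^2+\vert\lambda-\zeta\vert^2$. Then $x_c>0$ and $x_c(\zeta)=1$. The functionals $\delta_c=\langle Y_{x_c}b,\cdot\,\rangle_W$ descend to $R$, and by (\ref{bound}) they are bounded uniformly in $c$. From (\ref{phi}) we obtain
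$$D(b,b')=\delta_c(a_cb')\quad\mbox{for all }b'\in R.$$
Now $a_c$ is invertible in $R$ for all but finitely many $c$. For fixed $b'$, the function $c\mapsto D(b,a_c^{-1}b')=\delta_c(b')$ is rational and bounded, so it is constant. Differentiating at $c=0$ gives $D(b,(\lambda-\zeta)b')=0$. This means that $D(b,\cdot)$ is a multiple of the evaluation at $\zeta$. Since $D(b,b)\neq0$ we get $b(\zeta)\neq0$, i.e.\ $\zeta$ is a simple root of $k$.

Let $\zeta_1,\ldots,\zeta_s$ be the roots of $k$, where $0\leq s\leq n-2$. We have shown that the polynomials $k/(\lambda-\zeta_j)$ form a $D$-orthogonal basis of $R$, that $h(\zeta_j)\neq0$, and that
$$D(p,q)=\sum_{j=1}^s w_j\,h(\zeta_j)\,\overline{p(\zeta_j)}\,q(\zeta_j)$$
with numbers $w_j>0$.

{\it Step 4: The measure.} Define $L_0(f)=L(f)-\sum_jw_jf(\zeta_j)$. Then $L_0(h\bar pq)=0$ for all $p,q\in P_{n-1}$, so $\big(L_0(\lambda^i\bar\lambda^j)\big)_{0\leq i,j\leq n}$ is a Toeplitz matrix. We claim that it is positive semidefinite.

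Given $p\in P_n$, write $p=b_1+\lambda b_0$ with $b_0,b_1\in P_{n-1}$, and set $f=b_0+\bar\lambda b_1\in\mathcal F$. For $r\in P_{n-2}$ we may replace $(b_0,b_1)$ by $(b_0+r,b_1-\lambda r)$. This keeps $p$ and changes $f$ to $f+hr$. By interpolation we can therefore arrange $f(\zeta_j)=0$ for all $j$. Since
$$\vert f\vert^2-\vert p\vert^2=h\cdot\big(\vert b_0\vert^2-\vert b_1\vert^2\big),$$
we obtain $L_0(\vert p\vert^2)=L_0(\vert f\vert^2)=L(\vert f\vert^2)\geq0$, as claimed.

By Carath\'eodory's theorem, a positive semidefinite Toeplitz matrix is the moment matrix of a finitely supported positive measure on the unit circle (see \cite{grsz}, Chapter 4). So $L$ is a conic combination of point evaluations, and $\rho$ is separable.
\end{proof}

We also need the following special case of Kronecker's normal form for pencils (see \cite{ga}, Chapter XII).

\begin{lemma}\label{kron}
Let $V_0,V_1\colon U\to U'$ be linear maps of finite dimensional complex spaces, such that $s_0V_0+s_1V_1$ is injective for all $(s_0,s_1)\neq0$. Then the pair $(V_0,V_1)$ is isomorphic to a direct sum of pairs $P_{k-1}\to P_k$, given by multiplication with $1$ and $\lambda$ (here $k\geq0$ and $P_{-1}=0$). In particular, the number of summands is $\dim U'-\dim U$.
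\end{lemma}

\begin{proof}[Proof of Theorem \ref{minimal}]
Separable states contain no key. In view of Lemma \ref{key}, it remains to show that $\rho$ is separable if it has no key certificate. We use induction on $n$, the case $n=1$ being trivial.

First assume that $\ker\rho$ contains a nonzero product vector, which we can take to be $e_0\otimes b$. We split off a product state, as in \cite{kckl}. Write $\rho=(\rho_{ij})$ as a $2\times2$ block matrix. From $\rho_{00}b=0$ and $\rho,\rho^\Gamma\geq0$ we get $\rho_{10}b=\rho_{01}b=0$. Since $\tr_A\rho$ is invertible, $c=\rho_{11}b$ satisfies $\kappa:=\langle b,c\rangle>0$. With $T=1-bc^*/\kappa$ and $\rho'=(1\otimes T)^*\rho\,(1\otimes T)$ we have
$$\rho=\rho'+\tfrac1\kappa\,e_1e_1^*\otimes cc^*.$$
The state $\rho'$ is PPT, has no key certificate, and $\tr_A\rho'$ has rank $n-1$. Its kernel contains $\ker\rho$ and the vector $e_1\otimes b\notin\ker\rho$, so $\rk\rho'\leq n$. The same argument applies to the partial transposes. By induction $\rho'$ is separable, and so is $\rho$.

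Now assume that $\ker\rho$ contains no nonzero product vector. Then Lemma \ref{kron} applies to the maps $V(e_i\otimes\cdot\,)\colon B\to W$. Since $\dim W\leq n+1$, there is exactly one summand. So after an invertible filtering on Bob's side, $\rho$ is a moment state. The subspace
$$\mathcal N=\{f\in\mathcal F\mid L(\vert f\vert^2)=0\}$$
has codimension $\rk\rho^\Gamma\leq n+1$ in $\mathcal F$. For $h\in{\rm span}_\C\{1,\lambda,\bar\lambda,\vert\lambda\vert^2\}$ and $g\in P_{n-2}$, the condition $hg\in\mathcal N$ thus consists of at most $n+1$ bilinear equations on $\mathbb P^3\times\mathbb P^{n-2}$. These are hyperplane sections of a Segre variety of dimension $n+1$, so they have a common solution. For this solution we have
$$0=L(\vert hg\vert^2)=L\big(\vert({\rm Re}\,h)g\vert^2\big)+L\big(\vert({\rm Im}\,h)g\vert^2\big),$$
and both summands are nonnegative. So we can take $h$ real valued, and Proposition \ref{measure} finishes the proof.
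\end{proof}

\begin{example}\label{horex}
Horodecki's state $\sigma_b$ from Example \ref{introex} (2) is a positive combination of the projections onto the five vectors
$$e_{00}+e_{11},\quad e_{01}+e_{12},\quad e_{02}+e_{13},\quad e_{03},\quad \sqrt{1+b}\,e_{10}+\sqrt{1-b}\,e_{13}.$$
Reversing the order of Bob's basis exchanges $S$ and $S^*$ and fixes $T_b$, so it turns $\sigma_b$ into $\sigma_b^\Gamma$. Thus $\sigma_b$ is PPT of birank $(5,5)$, and $\tr_A\sigma_b\geq bI$ is invertible. It is entangled for $0<b<1$ by \cite{ho}. Theorem \ref{minimal} shows $K_D(\sigma_b)>0$ for all these $b$.
\end{example}

\section{States of rank four}

Without restriction on the local dimensions, the smallest rank of an entangled PPT state is four. Here Corollary \ref{vanish} applies in an even simpler way, to a product vector in the kernel.

\begin{theorem}\label{four}
Every entangled PPT state of rank four contains key.
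\end{theorem}
\begin{proof}
We use three known facts. A PPT state is separable if its rank does not exceed the rank of one of its reduced states \cite{hlvc}, if it is supported on $\C^2\otimes\C^3$ \cite{hhh1}, or if it has rank four and its range contains a nonzero product vector \cite{chdj}. So we can assume that $A=B=\C^3$, and that the range of $\rho$ contains no nonzero product vector.

The kernel of $\rho$ has dimension five, so it meets the Segre variety $\mathbb P^2\times\mathbb P^2\subseteq\mathbb P^8$, say in $a\otimes b$. Then $W_0=V(A\otimes b)$ has dimension at most two. Let $\Pi$ be the orthogonal projection of $W$ onto $W'=W_0^\perp$, a space of dimension at least two. Complete $b$ to a basis $b,b_0,b_1$ of $B$ and set
$$V_j=\Pi V(\,\cdot\otimes b_j)\colon A\to W'.$$
Each map $s_0V_0+s_1V_1$ with $(s_0,s_1)\neq0$ is surjective. Otherwise take $0\neq w\in W'$ orthogonal to its image. Then $V^*w\neq0$ is orthogonal to $A\otimes b$ and to $A\otimes(s_0b_0+s_1b_1)$, so it is a product vector in the range of $\rho$.

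We apply Lemma \ref{kron} to the dual maps. Since $\dim A-\dim W'\leq1$, there is exactly one summand. So there are bases $\alpha_0,\alpha_1,\alpha_2$ of $A$ and $f_0,f_1$ of $W'$ with
$$V_0\colon(\alpha_0,\alpha_1,\alpha_2)\mapsto(f_0,f_1,0),\qquad V_1\colon(\alpha_0,\alpha_1,\alpha_2)\mapsto(0,f_0,f_1).$$
In particular $V_0$ and $V_1$ have no common kernel, so $V(a\otimes b_0)$ and $V(a\otimes b_1)$ are not both zero. We can thus choose $t>0$ such that
$$u=aa^*\qquad\mbox{and}\qquad v'=t\,b_0b_0^*-b_1b_1^*$$
satisfy $Z(u,v')=t\Vert V(a\otimes b_0)\Vert^2-\Vert V(a\otimes b_1)\Vert^2\neq0$. For the positive definite operator $x=\alpha_0\alpha_0^*+t\,\alpha_1\alpha_1^*+t^2\alpha_2\alpha_2^*$ we have
$$\Pi E(x,v')\Pi=t\,(f_0f_0^*+tf_1f_1^*)-(tf_0f_0^*+t^2f_1f_1^*)=0.$$

Suppose that $\rho$ has no key certificate, and take $Y$ as in Theorem \ref{alt} for these $x$ and $u$. Since $E(u,bb^*)=0$, Corollary \ref{vanish} applies with $y=bb^*$ and $v=0$. The range of $E(x,bb^*)$ is $W_0$, so $Y=\Pi Y\Pi$. The equation in (\ref{Y}) now gives
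$$Z(u,v')=\tr\big(YE(x,v')\big)=\tr\big(Y\,\Pi E(x,v')\Pi\big)=0,$$
a contradiction. So $\rho$ contains key, by Lemma \ref{key}.
\end{proof}

\begin{example}\label{upbex}
An unextendible product basis of $\C^3\otimes\C^3$ consists of five orthonormal product vectors, and the projection onto their orthogonal complement is an entangled PPT state of rank four. By Theorem \ref{four} it contains key. This applies in particular to the states Tiles and Pyramid from \cite{upb}. Since the proofs produce key certificates, Remark \ref{basic} shows that these states, and those from Example \ref{horex}, still contain key after adding a small amount of arbitrary noise.
\end{example}

\end{document}
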